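\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\St}{\operatorname{St}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The variational principle for entropy without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every continuous map of every Hausdorff space, the topological entropy defined by admissible coverings is the supremum of the entropies of the invariant Radon probabilities. For homeomorphisms of finite dimensional $\sigma$-compact metrizable spaces, we prove that it is also the infimum of the Bowen entropies over all compatible metrics. Examples show that none of the three hypotheses of the second result can be dropped, and that the infimum need not be attained. Among finite dimensional Polish spaces, this leads to dynamical characterizations of $\sigma$-compactness and of local compactness.
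\end{abstract}

\section{Introduction}

For a continuous map $T:X\to X$ of a compact metric space, the topological entropy $h(T)$ of Adler, Konheim and McAndrew \cite{akm} is the supremum of the entropies $h_\mu(T)$ of the invariant probabilities. This is the variational principle of Goodwyn, Dinaburg and Goodman (see \cite{walters}). On a noncompact space one can use the entropy $h_d(T)$ of Bowen \cite{bowen}, but its value changes with the metric $d$. Handel and Kitchens \cite{hk} showed that $\sup_\mu h_\mu(T)\le\inf_d h_d(T)$, that equality holds on locally compact spaces, and that it can fail in general.

Patr\~ao \cite{patrao} defined $h(T)$ on noncompact spaces by means of admissible coverings and obtained
\begin{equation}\label{eq:old}
\sup_\mu h_\mu(T)=h(T)=\min_d h_d(T)
\end{equation}
for proper maps of locally compact separable metrizable spaces. A variant for perfect maps, based on co-compact coverings, is in \cite{wei}, and systems of product type are treated in \cite{product}. The closest result to ours is due to Caldas and Patr\~ao \cite{cp}. They define $h(T)$ on an arbitrary topological space and prove (\ref{eq:old}) without properness, still for $X$ locally compact, separable and metrizable. The same three assumptions are made in the later variational principles for pressure in \cite{caldas} and \cite{ctw}.

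In this paper we remove all three from the first equality in (\ref{eq:old}), with no change in the definition of $h(T)$. Theorem \ref{thm:A} states that
\[
\sup_\mu h_\mu(T)=h(T)
\]
for \emph{every continuous map of every Hausdorff space}, where $\mu$ runs over the invariant Radon probabilities. When $X$ is metrizable, it also computes this number from any given metric, by counting only the separations that take place inside a compact set.

The second equality in (\ref{eq:old}) is more delicate, since there is no longer a metrizable one point compactification to supply the metric. Theorem \ref{thm:B} states that
\[
\sup_\mu h_\mu(T)=h(T)=\inf_d h_d(T)
\]
for \emph{every homeomorphism of a finite dimensional $\sigma$-compact metrizable space}, and that such a system has metrizable compactifications with entropy arbitrarily close to $h(T)$. The metrics come from star refinements with controlled entropy, which are constructed in the second section. Both theorems are proved in the third section.

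In the last section we compute the entropies of some shifts, in order to locate the failure discovered in \cite{hk}. If finite dimension, invertibility or $\sigma$-compactness is dropped, it can happen that $h(T)=0$ while $h_d(T)=\infty$ for every $d$. We end by showing that, for a finite dimensional Polish space $X$, the formula with the infimum holds for all homeomorphisms of closed subspaces exactly when $X$ is $\sigma$-compact, and the formula with the minimum holds for all of them exactly when $X$ is locally compact.

\section{Topological entropy and star refinements}\label{sec:top}

Throughout the paper, $X$ is a nonempty Hausdorff space, $T:X\to X$ is continuous, and coverings and partitions are finite. Intervals of times consist of integers. Given a covering $\alpha$, let $N(\alpha)$ be the least cardinality of a subcovering, let $\alpha^n=\alpha\vee T^{-1}\alpha\vee\dots\vee T^{-(n-1)}\alpha$, and put
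\[
h(T,\alpha)=\lim_{n\to\infty}\frac1n\log N(\alpha^n).
\]
Following \cite{cp}, an open covering is \emph{admissible} if some member has compact complement, and the \emph{topological entropy} $h(T)$ is the supremum of $h(T,\alpha)$ over admissible coverings. A covering is \emph{co-compact} \cite{wei} if every member has compact complement. The coverings used in \cite{patrao} lie between these two classes, and we will see that the three classes give the same supremum.

A metric on $X$ will always be compatible with the topology. Given a metric $d$ and $Y\subset X$, let $s_n(\varepsilon,Y)$ be the supremum of the cardinalities of the sets $E\subset Y$ such that, for all distinct $x,y\in E$, there is $j\in[0,n)$ with $d(T^jx,T^jy)\ge\varepsilon$. Put
\[
h_d(T,Y)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log s_n(\varepsilon,Y).
\]
Bowen's entropy is $h_d(T)=\sup_K h_d(T,K)$, with $K$ compact, and as in \cite{patrao} we write $h^d(T)=h_d(T,X)$. We define $\widehat s_n(\varepsilon,K)$ like $s_n(\varepsilon,K)$, with the extra requirement that $T^jx$ and $T^jy$ lie in $K$ at the separating time $j$. Using $\widehat s_n$ in the definition of $h_d(T)$ gives a number $\widehat h_d(T)$. We have
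\begin{equation}\label{eq:easy}
\widehat h_d(T)\le h_d(T)\le h^d(T)\qquad\mbox{and}\qquad\widehat h_d(T)\le h(T).
\end{equation}
For the last inequality, cover $K$ by finitely many open sets of diameter less than $\varepsilon$ and add $X\setminus K$. This is an admissible covering $\alpha$ with $\widehat s_n(\varepsilon,K)\le N(\alpha^n)$.

We write $\phi(u)=-u\log u$, with $\phi(0)=0$, and $\eta(u)=\phi(u)+\phi(1-u)$. For $\delta\le1/2$, a set with $n$ elements has at most $e^{n\eta(\delta)}$ subsets with at most $\delta n$ elements.

Let $\St(x,\beta)$ be the union of the members of $\beta$ containing $x$. We call $\beta$ a \emph{star refinement} (or barycentric refinement) of $\alpha$ if each $\St(x,\beta)$ lies in a member of $\alpha$. The aim of this section is to show that, for homeomorphisms in finite dimension, a star refinement costs arbitrarily little entropy. We use two facts about a finite dimensional separable metrizable space $Y$.
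\begin{itemize}
\item[(C)] If $S$ is a homeomorphism of $Y$ without fixed points, then $Y$ has a finite covering by open sets $U$ with $U\cap S(U)=\emptyset$.
\item[(D)] Let $\mathcal M$ be a countable family of nonempty closed sets, and let $F\subset O$, with $F$ closed and $O$ open. There is an open set $B$ with $F\subset B\subset\overline B\subset O$ and $\dim(M\cap\partial B)<\dim M$ for all $M\in\mathcal M$.
\end{itemize}
Fact (C) follows by compactness from van Douwen's theorem \cite{vd} that the extension of $S$ to the \v Cech--Stone compactification has no fixed points. Fact (D) is classical (see Chapter 1 of \cite{engelking}). Indeed, by the decomposition and enlargement theorems, each $M$ is the union of a set of smaller dimension and an $F_\sigma$ set $Z_M$ of dimension at most zero. By the sum theorem $\bigcup Z_M$ has dimension at most zero, and the separation theorem gives $B$ with $\partial B$ disjoint from this union.

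The first lemma is a general position argument in the spirit of Kulesza \cite{kulesza} and Lindenstrauss \cite{lind}.

\begin{lemma}\label{lem:position}
Let $T$ be a homeomorphism of a separable metrizable space $Y$ with $\dim Y\le D<\infty$, such that $T^jy\ne y$ for all $y$ and $0<j<L$. Let $\{U_1,\dots,U_r\}$ be an open covering. Then there are pairwise disjoint open sets $G_i\subset U_i$ such that, for each $y\in Y$, at most $D$ times $j\in[0,L)$ satisfy $T^jy\notin\bigcup G_i$.
\end{lemma}
\begin{proof}
Write $Y$ as a union of closed sets $F_1,F_2,\dots$, where $F_n$ has an open neighborhood $O_n$ which lies in some $U_i$ and satisfies $O_n\cap T^jO_n=\emptyset$ for $0<j<L$. We choose inductively open sets $B_n$, with $F_n\subset B_n\subset\overline{B_n}\subset O_n$, so that every nonempty set of the form
\[
T^{j_1}\partial B_{n_1}\cap\dots\cap T^{j_p}\partial B_{n_p},\qquad n_1<\dots<n_p,\quad j_1,\dots,j_p\in\Z,
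\]
has dimension at most $D-p$. To get $B_n$, apply (D) to the family consisting of $Y$ and of the nonempty sets of this form with $n_p<n$. This settles the case $n_p=n$, $j_p=0$, and the other values of $j_p$ follow because $T$ preserves dimension.

In particular these sets are empty for $p=D+1$. An orbit segment of length $L$ visits each $\partial B_n\subset O_n$ at most once, so it visits $\bigcup\partial B_n$ at most $D$ times. The open sets $B_n\setminus\bigcup_{k<n}\overline{B_k}$ are pairwise disjoint and their union contains $Y\setminus\bigcup\partial B_n$. Assign each of them to one $U_i$ containing it, and let $G_i$ be the union of those assigned to $U_i$.
\end{proof}

Next we build open towers, using a greedy choice of markers as in Krieger's marker lemma \cite{krieger}. For a homeomorphism $T$ of $X$, consider the open invariant sets
\[
X_L=\{x\in X: T^jx\ne x\mbox{ for }0<j<L\}.
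\]

\begin{lemma}\label{lem:tower}
Let $T$ be a homeomorphism of a finite dimensional separable metrizable space $X$. Let $\{O_w:w\in W\}$ be an open covering, $\ell\ge1$ and $\delta>0$. Then there are $L\ge1$ and open sets $\Omega_w\subset O_w$ such that:
\begin{itemize}
\item[(1)] the sets $T^j\Omega_w$, with $w\in W$ and $0\le j<\ell$, are pairwise disjoint;
\item[(2)] for each $x\in X_L$, the intervals $[j,j+\ell)\subset[0,L)$ with $T^jx\in\bigcup\Omega_w$ cover all but at most $\delta L$ elements of $[0,L)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=\dim X$ and take $M\ge\ell$ with $\ell/M<\delta/2$. Apply (C) to $T,\dots,T^{M-1}$ on $X_M$ and pass to a common refinement. We obtain an open covering $\{U_1,\dots,U_r\}$ of $X_M$ such that $U_i\cap T^jU_i=\emptyset$ for $0<j<M$, and each $U_i$ lies in some $O_{w(i)}$. Put $R=(r+2)M$ and choose $L\ge M$ with
\[
(D+1)(4R+1)+\ell\le\delta L/2.
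\]
Let $G_i\subset U_i\cap X_L$ be given by Lemma \ref{lem:position} applied to $X_L$.

Given $x\in X_L$, say that $j\in\Z$ has \emph{color} $i$ if $T^jx\in G_i$, and is \emph{blank} if it has no color. We select \emph{markers} in $r$ rounds. In round $i$ we select all integers of color $i$ whose distance to every marker of the earlier rounds is at least $M$. Distinct integers of the same color are at least $M$ apart, so the same is true of distinct markers. Every colored integer is at distance less than $M$ from a marker.

Call $j$ a \emph{starter} if there is a marker $s\in(j-2M,j]$ such that $\ell$ divides $j-s$ and $(s,j+\ell)$ contains no marker. Two starters $j<j'$ are at least $\ell$ apart: either they use the same marker, or the marker of $j'$ lies in $[j+\ell,j']$. Whether $j$ is a starter is decided by the colors in $[j-R,j+R]$, through a rule which commutes with translations.

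Let $\Omega_w$ be the set of $x\in X_L$ for which $[-R,R]$ contains no blank, $0$ is a starter, and the color $i$ of $0$ satisfies $w(i)=w$. It is contained in $O_w$, and it is open, being a union of sets $\bigcap_{|j|\le R}T^{-j}G_{i_j}$. The spacing of the starters gives (1).

To prove (2), let $j\in[0,L)$ be such that $[j-2R,j+2R]$ lies in $[0,L)$ and contains no blank, and $(j,j+\ell)$ contains no marker. There are at most $D$ blanks and $L/M+1$ markers in $[0,L)$, so this excludes at most
\[
(D+1)(4R+1)+\ell(L/M+1)\le\delta L
\]
values of $j$. Since $j-M$ is colored, there is a last marker $s\le j$, and $s>j-2M$. The largest $j'\le j$ in $s+\ell\Z$ is then a starter, and $[j'-R,j'+R]$ contains no blank. Hence $T^{j'}x\in\bigcup\Omega_w$ and $j\in[j',j'+\ell)\subset[0,L)$.
\end{proof}

We can now refine coverings. No assumption is made on the periodic points.

\begin{proposition}\label{prop:star}
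Let $T$ be a homeomorphism of a finite dimensional separable metrizable space $X$. Every open covering $\alpha$ with $h(T,\alpha)<c$ has an open star refinement $\beta$ with $h(T,\beta)<c$.
\end{proposition}
\begin{proof}
Write $\alpha=\{A_1,\dots,A_k\}$. Choose $b>h(T,\alpha)$ and $\delta\in(0,1/2)$ such that
\[
b':=b+\eta(\delta)+k\delta\log2<c.
\]
There are $\ell\ge1$ and a set $W$ of at most $e^{\ell b}$ words $w=w_0\dots w_{\ell-1}$ such that the sets $A_w=\bigcap_{j<\ell}T^{-j}A_{w_j}$ cover $X$. By normality there is an open covering $\{O_w:w\in W\}$ with $\overline{O_w}\subset A_w$. Take $L$ and $\Omega_w$ from Lemma \ref{lem:tower} and define, for $1\le a\le k$,
\[
C_a=\bigcup_{(w,j):\,w_j=a}T^j\overline{O_w}\qquad\mbox{and}\qquad V_a=\bigcup_{(w,j):\,w_j=a}T^j\Omega_w.
\]
Then $V_a\subset C_a\subset A_a$. The $C_a$ are closed and cover $X$, and the $V_a$ are open and pairwise disjoint. Consider the open coverings
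\[
\gamma=\bigvee_{a=1}^k\{A_a,X\setminus C_a\}\qquad\mbox{and}\qquad\beta=\gamma\cup\{V_1,\dots,V_k\}.
\]
If $x\in C_a$, then $\St(x,\gamma)\subset A_a$. Thus $\St(x,\beta)\subset A_a$ when $x\in V_a$, and also when $x\in C_a$ lies in none of $V_1,\dots,V_k$. So $\beta$ is a star refinement of $\alpha$.

Let $x\in X_L$. The intervals in Lemma \ref{lem:tower}(2) are disjoint and of length $\ell$, so they are determined by the set $J\subset[0,L)$ which they leave uncovered. Along each of them the orbit of $x$ runs through $V_{w_0},\dots,V_{w_{\ell-1}}$ for some $w\in W$. At each time in $J$ it lies in one of the at most $2^k$ members of $\gamma$. Hence $X_L$ is covered by at most
\[
e^{L\eta(\delta)}(\#W)^{L/\ell}\,2^{k\delta L}\le e^{Lb'}
\]
members of $\beta^L$. Being invariant, it is covered by at most $e^{nLb'}$ members of $\beta^{nL}$. On $X\setminus X_L$ the map $T^{L!}$ is the identity, so this set is covered by at most $2^{k\cdot L!}$ members of $\beta^{nL}$, for every $n$. It follows that $h(T,\beta)\le b'<c$.
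\end{proof}

\section{The variational principle}

We return to a continuous map $T$ of a Hausdorff space $X$. A finite Borel measure is \emph{Radon} if the measure of each Borel set is the supremum of the measures of its compact subsets. This is automatic on Polish spaces and on $\sigma$-compact metrizable spaces. For a Borel partition $\mathcal A$, let $H_\mu(\mathcal A)=\sum_{A\in\mathcal A}\phi(\mu(A))$. The entropy of an invariant probability $\mu$ is
\[
h_\mu(T)=\sup_{\mathcal A}\lim_{n\to\infty}\frac1nH_\mu(\mathcal A^n).
\]
In $\sup_\mu h_\mu(T)$ we let $\mu$ run over the invariant Radon probabilities, and the supremum is zero if there are none.

We begin with the easier inequality. It combines the compact approximation used by Misiurewicz \cite{mis} and in \cite{cp} with Katok's counting of names \cite{katok}.

\begin{lemma}\label{lem:lower}
Let $\mu$ be an invariant Radon probability. Then $h_\mu(T)$ is at most the supremum of $h(T,\alpha)$ over co-compact coverings. If $d$ is a metric on $X$, then also $h_\mu(T)\le\widehat h_d(T)$.
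\end{lemma}
\begin{proof}
Let $\mathcal A=\{A_1,\dots,A_k\}$ be a Borel partition and $0<\delta<1/4$. Take compact sets $C_i\subset A_i$ whose union $K$ has measure greater than $1-\delta^2$. Let $Y_n$ be the set of $x\in K$ such that $T^jx\notin K$ for at most $\delta n$ times $j\in[0,n)$. By Markov's inequality, $\mu(X\setminus Y_n)\le2\delta$.

Let $E\subset Y_n$ be maximal with the property that any two of its points lie in two different sets $C_i$ at some time $j\in[0,n)$. By maximality, the $\mathcal A$-name of length $n$ of any point of $Y_n$ differs in at most $2\delta n$ places from that of some point of $E$. So $Y_n$ meets at most $\#E\,e^{n\eta(2\delta)}k^{2\delta n}$ members of $\mathcal A^n$. Conditioning on $\{Y_n,X\setminus Y_n\}$, we get
\[
H_\mu(\mathcal A^n)\le\log2+\log\#E+n\eta(2\delta)+4\delta n\log k.
\]
The sets $X\setminus\bigcup_{l\ne i}C_l$ form a co-compact covering $\alpha$, and no member of $\alpha^n$ contains two points of $E$. Thus $\#E\le N(\alpha^n)$. In the metric case we also have $\#E\le\widehat s_n(\varepsilon,K)$, where $\varepsilon>0$ is a lower bound for the distances between different $C_i$. Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
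\end{proof}

For the reverse inequality we use finitely additive measures in place of a compactification. A \emph{mean} is a finitely additive probability $m$ defined on all subsets of $X$, and it is \emph{invariant} if $m(T^{-1}A)=m(A)$ for all $A$. The means form a compact space under setwise convergence. For any partition $\mathcal P$, the function $H_m(\mathcal P)=\sum_{P\in\mathcal P}\phi(m(P))$ is continuous and concave in $m$.

The next lemma is a finitely additive form of the local variational principle of Blanchard, Glasner and Host \cite{bgh} and Romagnoli \cite{rom}. Its proof applies the averaging of \cite{mis} to a set separated by several partitions at once, a device from \cite{hyz}.

\begin{lemma}\label{lem:mean}
For every covering $\beta$ there is an invariant mean $m$ such that $H_m(\mathcal P)\ge n\,h(T,\beta)$ for every $n\ge1$ and every partition $\mathcal P$ finer than $\beta^n$.
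\end{lemma}
\begin{proof}
By compactness, it is enough to treat finitely many pairs $(\mathcal P_l,n_l)$. For $t\ge\max n_l$ and $0\le i<n_l$, the partition
\[
\mathcal R_{l,i}=\mathcal P_l\vee\bigvee_{0\le j<t,\ j\equiv i\ (\mathrm{mod}\ n_l)}T^{-j}\mathcal P_l
\]
is finer than $\beta^t$. Let $E_t$ be a maximal set having at most one point in each member of each $\mathcal R_{l,i}$. The members of these partitions which meet $E_t$ together cover $X$, so $\#E_t\sum_ln_l\ge N(\beta^t)$. Let $\nu_t$ be the uniform probability on $E_t$ and let $m_t=\frac1t\sum_{j<t}T^j_*\nu_t$. Subadditivity and concavity give
\[
n_l\log\#E_t=\sum_{i<n_l}H_{\nu_t}(\mathcal R_{l,i})\le n_l\log\#\mathcal P_l+t\,H_{m_t}(\mathcal P_l).
\]
Hence $\liminf_tH_{m_t}(\mathcal P_l)\ge n_l\,h(T,\beta)$ for each $l$. Any cluster point of $(m_t)$ satisfies the required inequalities, and it is invariant because $|m_t(T^{-1}A)-m_t(A)|\le1/t$.
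\end{proof}

We now extract the part of a mean which does not escape from the compact sets.

\begin{lemma}\label{lem:radon}
For every invariant mean $m$ there is an invariant Radon measure $\mu$ such that
\[
\mu(C)=\inf\{m(U):U\supset C,\ U\mbox{ open}\}
\]
for every compact set $C$. In particular, $\mu(U)\le m(U)$ for every open set $U$.
\end{lemma}
\begin{proof}
Denote the infimum by $\lambda(C)$. By Kisy\'nski's theorem (Theorem 2.1.4 of \cite{bcr}), a function from the compact subsets of a Hausdorff space to $[0,\infty)$ extends to a Radon measure provided that
\[
\lambda(C_2)-\lambda(C_1)=\sup\{\lambda(C):C\subset C_2\setminus C_1,\ C\mbox{ compact}\}
\]
whenever $C_1\subset C_2$. Our $\lambda$ is monotone, and it is additive because disjoint compact sets have disjoint neighborhoods. So the left side is at least the right side. For the converse, note that $\lambda(C_2)\le m(U)+\lambda(C_2\setminus U)$ for every open $U\supset C_1$.

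Let $\mu$ be the extension, so that $\mu(X)\le1$. If $C$ is compact and $U\supset T(C)$ is open, then $m(U)=m(T^{-1}U)\ge\mu(C)$. Hence $\mu(T(C))\ge\mu(C)$, and inner regularity gives $\mu(T^{-1}B)\le\mu(B)$ for every Borel set $B$. Applying this to $X\setminus B$ as well, we get equality.
\end{proof}

The following estimate is used in both main theorems. The first needs only the case $\alpha=\{X\}$.

\begin{proposition}\label{prop:join}
If $\alpha$ is an open covering and $\gamma$ is an admissible covering, then
\[
h(T,\alpha\vee\gamma)\le\max\Big\{h(T,\alpha),\ \sup_\mu h_\mu(T)\Big\}.
\]
\end{proposition}
\begin{proof}
Let $K$ be compact with $X\setminus K\in\gamma$. Take $m$ from Lemma \ref{lem:mean} for $\beta=\alpha\vee\gamma$, take $\mu$ from Lemma \ref{lem:radon}, and put $a=\mu(X)$. Let $\mathcal A$ be a Borel partition finer than $\beta$. Fix $n$ and write $\mathcal A^n=\{A_1,\dots,A_p\}$.

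Given $\delta>0$, choose compact sets $C_i\subset A_i$ with $\mu(X\setminus\bigcup C_i)<\delta$. Choose pairwise disjoint open sets $U_i\supset C_i$, each contained in a member of $\beta^n$, with $m(U_i)<\mu(C_i)+\delta$. Then $|m(U_i)-\mu(A_i)|<\delta$. Put $U=\bigcup U_i$ and take an open $V\supset K$ with $m(V)<\mu(K)+\delta$. For each $j\ge0$, the set $T^{-j}V\cap U$ is open, so
\[
m(T^{-j}V\cap U)\ge\mu(T^{-j}V\cap U)\ge\mu(K)-\delta.
\]
Therefore $m(T^{-j}K\setminus U)\le m(V)-m(T^{-j}V\cap U)\le2\delta$. Consider the sets
\[
R=\bigcup_{0\le j<n}T^{-j}K\setminus U\qquad\mbox{and}\qquad S=X\setminus(U\cup R).
\]
We have $m(R)\le2n\delta$, and $S$ is contained in the member $\bigcap_{j<n}T^{-j}(X\setminus K)$ of $\gamma^n$.

Split $R$ into the $p$ sets $R\cap A_i$, and split $S$ into $N(\alpha^n)$ sets, each inside a member of $\alpha^n$. Together with the $U_i$, these form a partition finer than $\beta^n$. A set of mass $u$ split into $q$ pieces contributes at most $\phi(u)+u\log q$ to the entropy. By the choice of $m$,
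\begin{align*}
n\,h(T,\beta)\le{}&\sum_i\phi(m(U_i))+\phi(m(R))+m(R)\log p\\
&+\phi(m(S))+m(S)\log N(\alpha^n).
\end{align*}
As $\delta\to0$ with $n$ fixed, we have $m(U_i)\to\mu(A_i)$, $m(R)\to0$ and $m(S)\to1-a$. Hence
\[
n\,h(T,\beta)\le\sum_i\phi(\mu(A_i))+\phi(1-a)+(1-a)\log N(\alpha^n).
\]
If $a=0$, this gives $h(T,\beta)\le h(T,\alpha)$. If $a>0$, then $\nu=\mu/a$ is an invariant Radon probability and the sum above equals $\phi(a)+aH_\nu(\mathcal A^n)$. Dividing by $n$ and letting $n\to\infty$, we obtain
\[
h(T,\beta)\le a\,h_\nu(T)+(1-a)\,h(T,\alpha).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:A}
For every continuous map $T$ of a Hausdorff space $X$,
\[
\sup_\mu h_\mu(T)=h(T),
\]
and the co-compact coverings suffice to compute $h(T)$. If $X$ is metrizable, then $h(T)=\widehat h_d(T)\le h_d(T)$ for every metric $d$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:join} with $\alpha=\{X\}$ gives $h(T)\le\sup_\mu h_\mu(T)$. The remaining inequalities are Lemma \ref{lem:lower} and (\ref{eq:easy}).
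\end{proof}

This contains (\ref{eq:old}) in the form proved in \cite{cp}. In fact, if $d$ is the restriction of a metric on the one point compactification, there are admissible coverings by sets of arbitrarily small diameter, whence $h^d(T)\le h(T)$. Without local compactness we construct the metric by alternating Propositions \ref{prop:join} and \ref{prop:star}.

\begin{theorem}\label{thm:B}
Let $T$ be a homeomorphism of a finite dimensional $\sigma$-compact metrizable space $X$. Then
\[
\sup_\mu h_\mu(T)=h(T)=\inf_dh_d(T)=\inf_dh^d(T).
\]
Moreover, for every $c>h(T)$, the map $T$ extends to a homeomorphism, with entropy at most $c$, of a metrizable compactification of $X$.
\end{theorem}
\begin{proof}
Fix a real number $c>h(T)$. By Theorem \ref{thm:A} and (\ref{eq:easy}), the equalities follow once we find a metric with $h^d(T)\le c$.

Write $X$ as a countable union of compact sets $K_i$ and fix a countable base. Enumerate as $(E_n,U_n)$, $n\ge0$, the pairs $(K_i\cap\overline{U'},U)$, where $U'$ and $U$ are basic sets with $\overline{U'}\subset U$. The coverings $\gamma_n=\{U_n,X\setminus E_n\}$ are admissible. Since $\St(x,\gamma_n)=U_n$ for $x\in E_n$, the sets $\St(x,\gamma_n)$ form a neighborhood base at each $x$.

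Put $\alpha_0=\{X\}$. If $\alpha_n$ is an open covering with $h(T,\alpha_n)<c$, then $h(T,\alpha_n\vee\gamma_n)<c$ by Proposition \ref{prop:join}. Applying Proposition \ref{prop:star} twice, we get an open covering $\alpha_{n+1}$, with $h(T,\alpha_{n+1})<c$, which is a star refinement of a star refinement of $\alpha_n\vee\gamma_n$.

The reflexive symmetric relations $R_n=\bigcup_{A\in\alpha_n}A\times A$ satisfy $R_0=X\times X$ and $R_{n+1}\circ R_{n+1}\circ R_{n+1}\subset R_n$. For such a sequence, the metrization lemma (Lemma 6.12 of \cite{kelley}) provides a pseudometric $d$ with
\[
R_n\subset\{(x,y):d(x,y)<2^{-n}\}\subset R_{n-1}\qquad(n\ge1).
\]
The ball of radius $2^{-n-2}$ about $x$ contains the open set $\St(x,\alpha_{n+2})$ and is contained in $\St(x,\gamma_n)$. So $d$ is a metric compatible with the topology. It is totally bounded, and $s_t(2^{-n},X)\le N(\alpha_n^t)$ for all $t$ and $n$. Thus $h^d(T)\le c$.

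For the last statement, consider the compatible metric
\[
d'(x,y)=\sup_{j\in\Z}2^{-|j|}d(T^jx,T^jy),
\]
for which $T$ and $T^{-1}$ are Lipschitz. The covering $\bigvee_{|j|\le n}T^{-j}\alpha_n$ has the same entropy as $\alpha_n$, and the $d'$-diameters of its members tend uniformly to zero as $n\to\infty$. Hence $d'$ is totally bounded and $h^{d'}(T)\le c$. The map $T$ extends to a homeomorphism of the compact completion. The extension has entropy $h^{d'}(T)$, since its finite separated sets can be approximated by subsets of $X$ (cf.\ \cite{hnp}).
\end{proof}

\section{Topological entropy of some shifts}

In this section we show that Theorem \ref{thm:B} is sharp. The possibility of a gap between $\sup_\mu h_\mu(T)$ and $\inf_dh_d(T)$ is due to \cite{hk}. We have not compared the systems below with the example given there; their purpose is to test the hypotheses one at a time. The left shift is always denoted by $\sigma$.

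Let $A$ be $\{0,1\}$ or $[0,1]$. Let $S_n$ be the set of nonzero $x\in A^\Z$ whose support has diameter at most $n$, put $p=(0,0)$, and define
\[
Z_A=\{p\}\cup\bigcup_{n\ge1}S_n\times\{1/n\}\subset A^\Z\times[0,1].
\]
Each $S_n\cup\{0\}$ is compact. So $Z_A$ is $\sigma$-compact and is locally compact at every point other than $p$. It is Polish, being a compact set minus a countable one. The space $Z_{\{0,1\}}$ is countable and $p$ is its only nonisolated point. The use of cubes in the next proof adapts the argument of \cite{lind} that the shift on $[0,1]^\Z$ has no nontrivial factor of finite entropy.

\begin{proposition}\label{prop:cubes}
Each of the following maps has $h(T)=0$.
\begin{itemize}
\item[(1)] The homeomorphism $T=\sigma\times\mathrm{id}$ of $Z_{\{0,1\}}$, for which $h_d(T)>0$ for every metric $d$.
\item[(2)] The homeomorphism $T=\sigma\times\mathrm{id}$ of $Z_{[0,1]}$, for which $h_d(T)=\infty$ for every metric $d$.
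\item[(3)] A certain continuous map $T$ of a one dimensional $\sigma$-compact metrizable space, for which $h_d(T)=\infty$ for every metric $d$.
\end{itemize}
\end{proposition}
\begin{proof}
In (1) and (2) every orbit converges to $p$. So the Dirac measure at $p$ is the only invariant probability, and $h(T)=0$ by Theorem \ref{thm:A}.

Given $d$, let $g=d(p,\cdot)$. There is $\varepsilon>0$ such that $g\ge2\varepsilon$ on the closed set $\{(x,t):x_0=1\}$. There is $q\ge1$ such that $g(x,t)<\varepsilon$ whenever $t\le1/q$ and $x_j=0$ for $|j|<q$. For $u\in A^n$, let $z_u=(x,1/(qn))$, where $x_{qn}=1$, $x_{q(n+i)}=u_i$ for $1\le i\le n$, and the other entries vanish. The compact sets $K_n=\{z_u:u\in A^n\}$ converge to $p$, so $K=\{p\}\cup\bigcup K_n$ is compact. Consider the continuous map
\[
\Phi:A^n\to\mathbb R^n,\qquad\Phi_i(u)=g\big(T^{q(n+i)}z_u\big).
\]
We have $\Phi_i(u)<\varepsilon$ if $u_i=0$ and $\Phi_i(u)\ge2\varepsilon$ if $u_i=1$. Since $g$ is $1$-Lipschitz, in case (1) we get $s_{2qn+1}(\varepsilon,K)\ge2^n$, and so $h_d(T)>0$. In case (2), the Poincar\'e--Miranda theorem shows that the image of $\Phi$ contains $[\varepsilon,2\varepsilon]^n$. Hence $s_{2qn+1}(\varepsilon/k,K)\ge k^n$ and $h_d(T)\ge(\log k)/(2q)$ for every $k$.

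For (3), let $C$ be the middle thirds Cantor set and let $\pi:C\to[0,1]$ be continuous and onto, with $\pi(0)=0$. Let $Y$ be the space of finitely supported sequences $c=(c_j)_{j\ge0}$ in $C$, with the product topology. On $X=Y\times[0,1]$, define
\[
T(c,t)=(\sigma c,\pi(c_0)).
\]
The space $X$ is $\sigma$-compact and one dimensional. Every orbit reaches the fixed point $p=(0,0)$, so $h(T)=0$.

Given $d$, let again $g=d(p,\cdot)$. Choose $\varepsilon>0$ and $q\ge2$ such that $g(c,1)\ge2\varepsilon$ for all $c$, and $g(c,0)<\varepsilon$ when $c$ begins with $q-1$ zeros. Let $K_n$ consist of the points $(c,0)$ with $c_{q(n+i)-1}=u_i\in C$ for $1\le i\le n$ and all other entries zero. Then $T^{q(n+i)}(c,0)=(c',\pi(u_i))$, where $c'$ begins with $q-1$ zeros and depends only on $u_{i+1},\dots,u_n$. By the intermediate value theorem we can choose $u_n,\dots,u_1$, in this order, so that $g$ takes any prescribed values in $[\varepsilon,2\varepsilon]$ at these $n$ iterates. The compact sets $K_n$ converge to $p$, and we conclude as in (2).
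\end{proof}

Thus the infimum in Theorem \ref{thm:B} need not be attained, and neither finite dimension nor invertibility can be omitted. To deal with $\sigma$-compactness, let $\N=\{1,2,\dots\}$ and let $\Lambda$ be the set of $y\in\N^\Z$ with the following property: for every $k$ there is a finite interval $I\supset[-k,k]$ on which more than half of the entries of $y$ are at least $k$. This is a shift invariant $G_\delta$ set.

It carries no invariant probability $\nu$. Indeed, for each $k$, every $y\in\Lambda$ has more than half of its entries at least $k$ on some interval $[0,b]$ or $[-a,-1]$. The maximal ergodic inequality for $\sigma$ and $\sigma^{-1}$ would then give $1\le4\nu\{y:y_0\ge k\}$, which is false for large $k$.

Nevertheless, among any open sets whose union is $\Lambda$, finitely many capture half of some forward orbit. This is the content of the next lemma, which was suggested by Preiss' theorem that the rationals are not a Prokhorov space \cite{preiss}. Given a set $\mathcal B$ of words of odd length, a position in a finite word $W$ is \emph{barred} if it is the center of a subword of $W$ belonging to $\mathcal B$.

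\begin{lemma}\label{lem:bar}
Suppose that every $y\in\Lambda$ has a central word $y_{-r}\dots y_r$ in $\mathcal B$. Then some finite word has more than half of its positions barred.
\end{lemma}
\begin{proof}
Suppose not. A \emph{marked word} is a finite word with a nonempty set of distinguished positions, called marks. Let $b(W)$ be the proportion of the marks of $W$ which are barred. Note that a barred position remains barred when the word is extended.

Put $\theta_n=2^{-n-3}$ and $\rho_n=\prod_{0\le i<n}(1-\theta_i)>1/2$. For each $n\ge0$ we construct nonempty families $\mathcal W_n^1\supset\mathcal W_n^2\supset\cdots$ of marked words, each closed under concatenation, such that:
\begin{itemize}
\item[(a)] the ratio of the number of marks to the length is constant on $\mathcal W_n^1$;
\item[(b)] in each word of $\mathcal W_n^k$, the proportion of letters $\ge k$ is at least $\rho_n$;
\item[(c)] the supremum of $b$ on $\mathcal W_n^1$ is less than $1$.
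\end{itemize}
Let $\mathcal W_0^k$ consist of all words in letters $\ge k$, with every position marked. Here (c) follows from our assumption.

Given the families of level $n$, the suprema of $b$ on $\mathcal W_n^k$ decrease with $k$ to a limit $s<1$. Take $\varepsilon>0$ with $s+2\varepsilon/\theta_n<1$, and $k_n>n$ such that $b\le s+\varepsilon$ on $\mathcal W_n^{k_n}$. Choose any $A_n\in\mathcal W_n^{k_n}$. For each $i\ge k_n$, choose $B_i\in\mathcal W_n^i$ with $b(B_i)\ge s-\varepsilon$.

A word $W$ of $\mathcal W_{n+1}^k$ is obtained in two steps. First concatenate copies of $A_n$ and of words $B_i$ with $i\ge\max\{k,k_n\}$, beginning and ending with words $B_i$, so that the copies of $A_n$ occupy exactly the proportion $\theta_n$ of the length. Then erase the marks of the words $B_i$. These families are nonempty, because $\theta_n$ is rational. They are decreasing in $k$, closed under concatenation, and satisfy (a) and (b). Before the erasure, the word belongs to $\mathcal W_n^{k_n}$, and by (a) the copies of $A_n$ carry the proportion $\theta_n$ of its marks. Therefore
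\[
\theta_n\,b(W)+(1-\theta_n)(s-\varepsilon)\le s+\varepsilon.
\]
This gives $b(W)\le s+2\varepsilon/\theta_n$, which proves (c).

By (c), each $A_n$ has an unbarred mark. Fix a decomposition of each $A_{n+1}$ as above. An unbarred mark of $A_{n+1}$ lies in a copy of $A_n$, where it is an unbarred mark of $A_n$. By K\"onig's lemma, we can select an unbarred mark in every $A_n$ compatibly with these maps. Place the selected marks at position $0$. Since $A_{n+1}$ extends the corresponding copy of $A_n$ on both sides, we obtain $y\in\N^\Z$ which reads $A_n$ on an interval containing $[-n,n]$, for every $n$. By (b) we have $y\in\Lambda$, but no central word of $y$ is in $\mathcal B$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:baire}
The Baire space $\N^\N$ has a homeomorphism $T$ with no invariant probability, so that $h(T)=0$, and with $h_d(T)=\infty$ for every metric $d$.
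\end{proposition}
\begin{proof}
Let $X=\Lambda\times\N^\Z$ and $T=\sigma\times\sigma$. This is a nonempty zero dimensional Polish space in which compact sets have empty interior. By the Alexandrov--Urysohn theorem (Theorem 7.7 of \cite{kechris}), it is homeomorphic to $\N^\N$. It has no invariant probability, because $\Lambda$ has none.

Given $d$ and $k\ge2$, let $\Sigma=\{1,\dots,k\}^\Z$. By compactness of $\Sigma$, the function
\[
g(y)=\min\{d((y,z),(y,z')):z,z'\in\Sigma,\ z_0\ne z_0'\}
\]
is positive and continuous on $\Lambda$. Let $\mathcal B$ be the set of words $w$ of odd length such that $g$ is bounded away from zero on the points of $\Lambda$ with central word $w$. Lemma \ref{lem:bar} applies and gives a word $W$, say of length $\ell$.

Let $y$ read $WWW\cdots$ from position $0$ on, and put $y_{-j}=j$ for $j\ge1$. Then $y\in\Lambda$. Since $W$ has finitely many subwords, there is $\varepsilon>0$ such that $g(\sigma^jy)\ge\varepsilon$ whenever $j$ is a barred position of one of these copies of $W$. For the compact set $K=\{y\}\times\Sigma$, it follows that $s_{n\ell}(\varepsilon,K)\ge k^{n\ell/2}$. So $h_d(T)\ge\frac12\log k$, and $k$ is arbitrary.
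\end{proof}

We finish by determining the range of validity of the two metric formulas. Below, $d$ runs over the metrics of the subspace on which $T$ acts.

\begin{theorem}\label{thm:C}
Let $X$ be a finite dimensional Polish space.
\begin{itemize}
\item[(1)] The equality $h(T)=\inf_dh_d(T)$ holds for every homeomorphism $T$ of every nonempty closed subspace of $X$ if and only if $X$ is $\sigma$-compact.
\item[(2)] The equality $h(T)=\min_dh_d(T)$ holds for every such $T$ if and only if $X$ is locally compact.
\end{itemize}
\end{theorem}
\begin{proof}
Both properties of $X$ pass to closed subspaces. So they are sufficient, by Theorem \ref{thm:B} and by (\ref{eq:old}).

If $X$ is not $\sigma$-compact, it contains a closed copy of $\N^\N$ by Hurewicz's theorem (Theorem 7.10 of \cite{kechris}), and Proposition \ref{prop:baire} applies.

If $X$ is not locally compact, fix a metric $\rho$ and a point $z$ without compact neighborhoods. Every closed ball about $z$ contains a countably infinite closed discrete set, which we may take at positive distance from $z$. We thus find radii $r_n\downarrow0$ and such sets
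\[
D_n\subset\{x\in X:r_{n+1}<\rho(z,x)\le r_n\}.
\]
The set $F=\{z\}\cup\bigcup D_n$ is closed, and $z$ is its only nonisolated point. In $Z_{\{0,1\}}$, the sets
\[
V_n=\{(x,t):t\le1/n,\ x_j=0\mbox{ for }|j|<n-1\}
\]
form a decreasing neighborhood base at $p$. Here $V_1$ is the whole space and each $V_n\setminus V_{n+1}$ is countably infinite. Any choice of bijections $D_n\to V_n\setminus V_{n+1}$, together with $z\mapsto p$, is therefore a homeomorphism from $F$ onto $Z_{\{0,1\}}$. Now Proposition \ref{prop:cubes}(1) applies.
\end{proof}

\end{document}
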